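\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ps}[1]{[[#1]]}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}
\title{On the boundedness of $\lambda$-invariants in multiple $\Zp$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
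\maketitle

\begin{abstract}\footnotesize
\noindent Let $\LL$ be a $\Zp^d$-extension of a number field $F$. Greenberg asked whether the Iwasawa $\la$-invariant is bounded on the $\Zp$-extensions of $F$. For $d=2$, Monsky showed that it is bounded inside $\LL$ exactly when the Cuoco--Monsky invariant $l_0$ vanishes. We extend this criterion to every $d$: the $\la$-invariant is bounded inside $\LL$ if and only if $l_0$ vanishes for every $\Zp^2$-subextension. No assumption is made on $\mu$-invariants or on the decomposition of the primes above $p$. For odd $p$, we prove the same criterion for the even $K$-groups of rings of integers, and we show that for these groups Greenberg's question has a negative answer. For class groups we do not decide whether $l_0$ can be positive. We show, however, that a positive answer to Greenberg's question, together with Iwasawa's $\mu$-conjecture, would imply Leopoldt's conjecture for totally real fields at odd primes.
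\end{abstract}

\section{Introduction}

Fix a prime $p$ and a number field $F$. By a theorem of Iwasawa \cite{Iw59}, the exponent of $p$ in the class number of the $n$th layer of a $\Zp$-extension of $F$ equals $\mu p^n+\la n+\nu$ for all large $n$. A field which is not totally real has infinitely many $\Zp$-extensions, and Greenberg \cite{Gr} asked whether $\mu$ and $\la$ stay bounded as the extension varies. He proved that $\la$ is bounded near any extension which has $\mu=0$ and in which no prime above $p$ splits completely. The boundedness of $\mu$ was later established in general by Baba\u{\i}cev \cite{Bab} and Monsky \cite{Mo}.

Less is known about $\la$. Monsky \cite{Mo} treated the subextensions of a single $\Zp^2$-extension $L/F$. He found that $\la$ is bounded on them precisely when $l_0(L/F)=0$, where $l_0$ is the second coefficient in the class number formula of Cuoco and Monsky \cite{CM}. Kleine \cite{Kl17,Kl21} refined the local theory and examined the role of $l_0$ further, and Kleine and Matar \cite{KM} carried the problem over to Selmer groups and fine Selmer groups. As far as we know, no necessary and sufficient condition has been available in a $\Zp^d$-extension with $d>2$, although such extensions exist as soon as $F$ has two complex places.

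The purpose of this paper is to give such a condition. We prove that $\la$ is bounded in an arbitrary $\Zp^d$-extension if and only if $l_0(L/F)=0$ for every $\Zp^2$-subextension $L$ (see Theorem \ref{main class}). Thus bounds in the individual $\Zp^2$-subextensions, of which there are uncountably many when $d>2$, are automatically uniform. The criterion also holds for the invariants $\la^{(i)}$ which, by work of Lim \cite{Lim}, govern the growth of the even $K$-groups of rings of integers (see Theorem \ref{main K}). For these we settle the analogue of Greenberg's question: for every odd $p$, there is an abelian field on whose $\Zp$-extensions every $\la^{(i)}$ is unbounded (see Corollary \ref{K example}). For class groups, the existence of a $\Zp^2$-extension with $l_0>0$ is left open.

Two difficulties arise when $d>2$. The first is algebraic. Pseudo-null modules are no longer negligible, so the characteristic ideal does not control the specializations of a module. We therefore work with the common zeros of the specialized Fitting ideal. If the number of these zeros is unbounded, some of them approach the boundary of the open unit disc. The speed at which they do so singles out a quotient of the Galois group over which the generators of the ideal acquire a common factor. The uniformity needed to find this factor comes from a Noetherian argument on coefficient ideals, of the kind used by Denef and van den Dries \cite{DD}.

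The second difficulty is arithmetic. Near a $\Zp$-extension in which a prime above $p$ splits completely, the usual descent for unramified Iwasawa modules gives no bound on the error in $\la$. We avoid this error by adjoining to the Iwasawa algebra finitely many variables, which specialize to ratios $(g-1)/(h-1)$ with $g$ and $h$ in an inertia group. Our algebraic result is formulated for modules over this larger ring (see Proposition \ref{main alg}).

The paper is arranged as follows. Section \ref{sec alg} contains the algebra. Section \ref{sec arith} puts class groups and even $K$-groups into the required form, and the main theorems are deduced in Section \ref{sec main}. In Section \ref{sec remarks}, we relate the remaining problem for class groups to Leopoldt's conjecture.

\section{Specializations of Iwasawa modules}\label{sec alg}

\subsection{The $\la$-invariant}

Let $G\cong\Zp^d$, $\La=\Zp\ps{G}$ and $\La_1=\Zp\ps{T}$. Put $G^*=\Hom(G,\Zp)$, and let $P(G)$ be the compact set of surjective elements of $G^*$. Each $\pi\in P(G)$ gives a ring homomorphism
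\[\pi_*:\La\lra\La_1,\qquad g\longmapsto(1+T)^{\pi(g)}.\]
For a $\La$-module $M$, we set $M_\pi=M\otimes_{\La,\pi_*}\La_1$. The valuation on $\overline{\Q}_p$ is written $\ord$, with $\ord(p)=1$.

A finitely generated torsion $\La_1$-module $N$ has $\la$-invariant $\la(N)=\dim_{\Qp}N[1/p]$. We shall compute it from the Fitting ideal, whose formation commutes with base change.

\begin{lemma}\label{zeros}
Let $N$ be a finitely generated $\La_1$-module with Fitting ideal $(f_1,\dots,f_r)$. Then $N$ is torsion if and only if some $f_m$ is nonzero. In that case, $\la(N)$ is the number of common zeros of the $f_m$ in the open unit disc of $\overline{\Q}_p$, counted with multiplicity.
\end{lemma}

\begin{proof}
Apply the structure theorem to $N[1/p]$ over the principal ideal domain $\La_1[1/p]$.
\end{proof}

\subsection{The case $d=2$}

Suppose that $d=2$, and let $M$ be a finitely generated torsion $\La$-module. Write a generator of its characteristic ideal as $f=p^{m_0}f_0$, where $f_0$ has nonzero image $\bar f_0$ in $\Fp\ps{G}$. Following \cite{CM}, let $l_0(M)$ be the sum of the orders of $\bar f_0$ at the distinct prime ideals $(\sigma-1)$ with $\sigma\in G\setminus G^p$. Thus $l_0(M)>0$ if and only if $\pi_*(\bar f_0)=0$ for some $\pi\in P(G)$. The next result goes back to Monsky \cite{Mo}. We include its short proof.

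\begin{proposition}\label{rank two}
The module $M_\pi$ is torsion for all but finitely many $\pi$ modulo $\Zp^\times$. On the set of such $\pi$, the function $\la(M_\pi)$ is bounded if and only if $l_0(M)=0$.
\end{proposition}

\begin{proof}
The Fitting ideal of $M$ is $fI$, where $\La/I$ has Krull dimension at most one. The kernel of $\pi_*$ is a prime of height one, so $M_\pi$ is torsion unless this prime divides $f$. This gives the first assertion. When $M_\pi$ is torsion, Lemma \ref{zeros} yields
\[0\leq\la(M_\pi)-\la\big(\La_1/\pi_*(f_0)\big)\leq\dim_{\Qp}(\La/I)[1/p]<\infty.\]
If $l_0(M)=0$, then $\la(\La_1/\pi_*(f_0))$ is the $T$-order of $\pi_*(\bar f_0)$. This is finite and locally constant on $P(G)$, and hence bounded.

If $l_0(M)>0$, choose a basis $\sigma_0,\sigma_1$ of $G$ such that, with $y=\sigma_0-1$ and $u=\sigma_1-1$,
\[\bar f_0\equiv u^D\varphi(y)\pmod{u^{D+1}},\qquad D\geq1,\quad\varphi\neq0.\]
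Take $\pi(\sigma_0)=1$ and $\pi(\sigma_1)=p^k$. Then $\pi_*(\bar f_0)=T^{Dp^k}\big(\varphi(T)+O(T^{p^k})\big)$. For large $k$, this is nonzero and has order at least $p^k$.
\end{proof}

\subsection{Analytic sequences}

For the rest of this section, fix a nonprincipal ultrafilter on the positive integers. A statement holds for \emph{almost all} $n$ if it holds on a member of the ultrafilter. Limits in $n$ are taken along the ultrafilter.

Let $O$ be the ring of integers of a finite extension of $\Qp$, with uniformizer $\varpi$ and residue field $\mathbb{F}$. Let $V$ be a torsion-free, $\varpi$-adically complete $O$-module. We denote by $\ord_\varpi$ the $\varpi$-adic order on $V$, and by a bar the reduction modulo $\varpi$. A sequence $(f_n)$ in $V$ is called \emph{analytic} if there are a power series $\Phi\in V\ps{s}$ in finitely many variables $s$, and points $s_n$ with coordinates in $\varpi O$, such that $f_n=\Phi(s_n)$ for almost all $n$.

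The reduction of an analytic sequence is constant for almost all $n$. Since $\mathbb{F}$ is finite, every sequence in $O$ is analytic. Finitely many analytic sequences can always be described with the same variables and points. It follows that analytic sequences are stable under addition and under multiplication by arbitrary sequences in $O$.

Put $A=O\ps{y,z}$, where $y=(y_0,\dots,y_{j-1})$ and $j\geq0$. The aim of this subsection is the following alternative. Its point is that $\varphi$ does not depend on $n$.

\begin{proposition}\label{dichotomy}
Let $(f_{1,n}),\dots,(f_{r,n})$ be analytic sequences in $A$. Suppose that the ideal $J_n=(f_{1,n},\dots,f_{r,n})$ is nonzero for almost all $n$. Then one of the following holds.
\begin{enumerate}
\item[$(a)$] For almost all $n$, there is a prime ideal $\mathfrak q$ of $A$ with $J_n\subseteq\mathfrak q\subseteq(\varpi,z)$ and $\varpi\notin\mathfrak q$.
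\item[$(b)$] There is a nonzero $\varphi\in\mathbb{F}\ps{y}$ such that, for almost all $n$, some element of $A\cap J_n[1/\varpi]$ reduces to $\varphi$ modulo $(\varpi,z)$.
\end{enumerate}
\end{proposition}

Before proving it, we show that powers of $\varpi$ can be removed from an analytic sequence.

\begin{lemma}\label{content}
For $\Phi\in V\ps{s}$, there are $c_1,\dots,c_N\in O\ps{s}$ and $\Phi_1,\dots,\Phi_N\in V\ps{s}$ such that $\Phi=\sum_l c_l\Phi_l$ and
\[\ord_\varpi\Phi(s')=\min_l\ord_\varpi c_l(s')\]
for every point $s'$ with coordinates in $\varpi O$. Consequently, if $(f_n)$ is an analytic sequence of nonzero elements and $w_n=\ord_\varpi f_n$, then $(\varpi^{-w_n}f_n)$ is analytic.
\end{lemma}

\begin{proof}
Lift a basis of $V/\varpi V$ to an orthonormal basis $(\epsilon_i)$ of $V$. Let $\mathfrak n$ be the maximal ideal of $O\ps{s}$. The elements of $V\ps{s}$ are exactly the sums $\sum_i c_i\epsilon_i$ in which the family $c_i\in O\ps{s}$ tends to zero $\mathfrak n$-adically. Write $\Phi$ in this form. Finitely many of the $c_i$, say $c_1,\dots,c_N$, generate the ideal of all of them. By the Artin--Rees lemma, we can write $c_i=\sum_l b_{il}c_l$ with each family $(b_{il})_i$ tending to zero. Set $\Phi_l=\sum_i b_{il}\epsilon_i$.

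The identity $\Phi=\sum_l c_l\Phi_l$ gives one inequality between the orders. The other holds because the $c_l(s')$ are among the coordinates of $\Phi(s')$. The last assertion follows from
\[\varpi^{-w_n}f_n=\sum_l\big(\varpi^{-w_n}c_l(s_n)\big)\Phi_l(s_n).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{dichotomy}]
Put $J_n'=A\cap J_n[1/\varpi]$. Consider the analytic sequences $(g_n)$ such that $g_n\in J_n'$ for almost all $n$ and the constant reduction $\bar g$ is nonzero. They exist by Lemma \ref{content}. Choose one for which the $z$-order $D$ of $\bar g$ is least. If $D=0$, then $(b)$ holds. We assume that $D\geq1$ and prove $(a)$.

Let $C$ be the $\varpi$-adic completion of the localization $O\ps{y}_{(\varpi)}$. It is a complete discrete valuation ring, and $C\ps{z}/(g_n)$ is free of rank $D$ over $C$. Let $(f_n)$ be any of the $r$ given sequences. We claim that $f_n\in g_nC\ps{z}$ for almost all $n$.

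Write $f_n=\Phi(s_n)$ and $g_n=\Psi(s_n)$ with $\Phi,\Psi\in B=O\ps{s,y,z}$. The completion of the localization of $B$ at $\mathfrak M=(\varpi,s,z)$ is $C\ps{s,z}$. Weierstrass division over $C\ps{s}$ gives
\[\Phi=Q\Psi+P,\]
where $Q\in C\ps{s,z}$, and $P\in C\ps{s}[z]$ has degree less than $D$ in $z$. If the claim fails, then $P(s_n)\neq0$ for almost all $n$. Put $w_n=\ord_\varpi P(s_n)$.

Apply Lemma \ref{content} to $P$, with $V=C^D$, to obtain $c_1,\dots,c_N\in O\ps{s}$. Then $\Phi$ lies in the ideal of $C\ps{s,z}$ generated by $\Psi$ and the $c_l$. These generators belong to $B$, and completion is faithfully flat over $B_{\mathfrak M}$. Hence there is an identity
\[a\Phi=Q'\Psi+\sum_l c_lH_l\]
with $a,Q',H_l\in B$ and $a\notin\mathfrak M$. The sequence
\[h_n=\sum_l\varpi^{-w_n}c_l(s_n)H_l(s_n)\]
is analytic in $A$. We have $h_n\in J_n'$, because $\varpi^{w_n}h_n=a(s_n)f_n-Q'(s_n)g_n$. As $C\ps{z}/(g_n)$ has no $\varpi$-torsion, the two identities give
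\[h_n\equiv a(s_n)\,\varpi^{-w_n}P(s_n)\pmod{g_nC\ps{z}}.\]
Here $a(s_n)$ is a unit of $C\ps{z}$, and $\varpi^{-w_n}P(s_n)$ reduces to a nonzero polynomial of degree less than $D$. So $\bar h_n$ has $z$-order less than $D$. This contradicts the choice of $(g_n)$ and proves the claim.

We thus have $J_n\subseteq g_nC\ps{z}$ for almost all $n$. Since $D\geq1$, the element $g_n$ is not a unit, and a minimal prime over it in $C\ps{z}$ does not contain $\varpi$. The contraction of this prime to $A$ satisfies $(a)$.
\end{proof}

We close the subsection with the analytic sequences that will be used.

\begin{lemma}\label{powers}
Let $(\alpha_n)$ and $(\beta_n)$ be sequences in $\Zp$. For $\beta\in\Zp$, define $E_\beta\in O\ps{z}$ by $(1+\varpi z)^\beta=1+\varpi zE_\beta(z)$. Then $(E_{\beta_n})$ is analytic. If the $\beta_n$ are nonzero, then so is
\[\frac{(1+\varpi z)^{\alpha_n\beta_n}-1}{(1+\varpi z)^{\beta_n}-1}.\]
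\end{lemma}

\begin{proof}
Choose $N$ such that $\ell=p^N\log(1+\varpi z)$ lies in $p^2\varpi zO\ps{z}$. Let $\beta=\lim\beta_n$. For almost all $n$, we have $\beta_n=\beta+p^Ns_n$ with $s_n\in p\Zp$. Then $(1+\varpi z)^{\beta_n}$ is the value at $s_n$ of
\[(1+\varpi z)^\beta\exp(s\ell)\in1+\varpi zO\ps{s,z}.\]
This proves the first assertion. The quotient in the second is $E_{\alpha_n}\big(zE_{\beta_n}(z)\big)$.
\end{proof}

\subsection{The case of general $d$}\label{general d}

Fix a finite, possibly empty, family of pairs $(g_l,h_l)$ of elements of $G$. Let $R=\La[(t_l)_l]$ be the polynomial ring with one variable for each pair. We call $\pi\in P(G)$ \emph{admissible} if
\[\pi(h_l)\neq0\quad\text{and}\quad\pi(g_l)\in\pi(h_l)\Zp\qquad\text{for every }l.\]
For admissible $\pi$, we extend $\pi_*$ to $R$ by
\[\pi_*(t_l)=\frac{(1+T)^{\pi(g_l)}-1}{(1+T)^{\pi(h_l)}-1}\in\La_1,\]
and we write $M_\pi=M\otimes_{R,\pi_*}\La_1$ for an $R$-module $M$. Our main algebraic result is the following.

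\begin{proposition}\label{main alg}
Let $M$ be a finitely generated $R$-module such that $M_\pi$ is torsion for every admissible $\pi$. Suppose that $\la(M_\pi)$ is unbounded. Then there are $\theta\in P(G)$, $\psi\in G^*$ and a constant $c$ such that, for all large $k$, the element $\theta+p^k\psi$ is admissible and
\[\la(M_{\theta+p^k\psi})\geq p^k-c.\]
\end{proposition}

Two elementary lemmas are needed for the proof.

\begin{lemma}\label{flag}
Let $(\pi_n)$ be a sequence in $P(G)$. There are a basis $e_0,\dots,e_{d-1}$ of $G^*$ and an integer $0\leq d'<d$ such that, for almost all $n$,
\[\pi_n=\sum_{i=0}^{d'}a_{i,n}e_i,\qquad a_{0,n}\in\Zp^\times,\quad a_{i,n}\in\Zp\setminus\{0\},\]
and such that $\ord(a_{i+1,n})-\ord(a_{i,n})\to\infty$ for $0\leq i<d'$.
\end{lemma}

\begin{proof}
Let $e_0=\lim\pi_n$, and choose a complement to $\Zp e_0$ in $G^*$. The component of $\pi_n$ in this complement tends to zero. If it vanishes for almost all $n$, take $d'=0$. Otherwise it equals $p^{k_n}\pi_n'$, with $\pi_n'$ not divisible by $p$ and $k_n\to\infty$. Now apply induction on the rank to $(\pi_n')$.
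\end{proof}

\begin{lemma}\label{monomial}
Let $S$ be a nonempty subset of $\Z_{\geq0}^j$. Let $w_{0,n},\dots,w_{j-1,n}$ be positive real numbers with $w_{i+1,n}/w_{i,n}\to\infty$. Then there is $\alpha\in S$ which, for almost all $n$, is the unique element of $S$ minimizing $\sum_i\alpha_iw_{i,n}$.
\end{lemma}

\begin{proof}
By Dickson's lemma, $S$ has finitely many minimal elements for the coordinatewise order. Only these need be compared. Take the least of them in the lexicographic order which begins with the last coordinate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main alg}]
Let $f_1,\dots,f_r$ generate the Fitting ideal of $M$. Choose admissible $\pi_n$ with $\la(M_{\pi_n})\geq n$. Among the common zeros of the $\pi_{n*}(f_m)$ in the open unit disc, let $x_n$ be one of least valuation.

\medskip
\noindent\emph{Step 1: the points $x_n$ approach the boundary.}
Suppose that $\lim\ord(x_n)>0$, the value $\infty$ being allowed. Choose $O$ with $\ord(\varpi)<\lim\ord(x_n)$. By Lemma \ref{powers}, each sequence $\pi_{n*}(f_m)(\varpi z)$ is analytic in $O\ps{z}$. For some $m$, its terms are nonzero for almost all $n$. By Lemma \ref{content}, after division by suitable powers of $\varpi$ these terms have a constant nonzero reduction. They therefore have a bounded number of zeros with $\ord(z)>0$. By Lemma \ref{zeros}, this bounds $\la(M_{\pi_n})$ for almost all $n$, a contradiction. Hence $\ord(x_n)\to0$.

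\medskip
\noindent\emph{Step 2: choice of a quotient of $G$.}
Write $\pi_n$ as in Lemma \ref{flag}, and put
\[y_{i,n}=(1+x_n)^{a_{i,n}}-1\qquad(0\leq i\leq d').\]
For almost all $n$, the valuation $\ord(y_{i,n})$ is nondecreasing in $i$. So the indices $i$ with $\ord(y_{i,n})\to0$ are $0,\dots,j-1$ for some $j\geq1$. For $a\neq0$, the series $(1+T)^a-1$ is a unit multiple of $T^{p^{\ord(a)}}$ modulo $p$. Hence, for almost all $n$,
\begin{equation}\label{scales}
\ord(y_{i,n})=p^{\ord(a_{i,n})}\ord(x_n)\qquad(i<j).
\end{equation}
Decompose
\[\pi_n=\theta_n+b_n\psi_n,\qquad\theta_n=\sum_{i<j}a_{i,n}e_i.\]
If $j\leq d'$, we take $b_n=a_{j,n}$, and this determines $\psi_n\in G^*$. If $j=d'+1$, we take $b_n=0$ and $\psi_n=0$. In either case, $u_n=(1+x_n)^{b_n}-1$ satisfies $\lim\ord(u_n)>0$.

Let $G'=\bigcap_{i<j}\ker e_i$. For fixed $g\notin G'$, Lemma \ref{flag} shows that
\begin{equation}\label{head}
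\ord\pi_n(g)=\ord\theta_n(g)<\ord(b_n)\qquad\text{for almost all }n.
\end{equation}
Let $\mathcal I$ be the set of indices $l$ with $h_l\in G'$. From (\ref{head}) and the admissibility of $\pi_n$, we obtain, for almost all $n$,
\begin{align}
&g_l\in G',\quad\psi_n(h_l)\neq0,\quad\psi_n(g_l)\in\psi_n(h_l)\Zp&&(l\in\mathcal I),\label{tail adm}\\
&\theta_n(h_l)\neq0,\quad\theta_n(g_l)\in\theta_n(h_l)\Zp&&(l\notin\mathcal I).\label{head adm}
\end{align}
Put $R'=\La[(t_l)_{l\in\mathcal I}]$ and $\Delta=\prod_{l\notin\mathcal I}(h_l-1)$. Clearing denominators, we find $N\geq0$ and $f_m'\in R'$ such that
\begin{equation}\label{clear}
\pi_*(f_m')=\pi_*(\Delta)^N\pi_*(f_m)\qquad\text{for all admissible }\pi.
\end{equation}
By (\ref{tail adm}), there is a ring homomorphism $\rho_n:R'\to\Zp\ps{y_0,\dots,y_{j-1},u}$, continuous on $\La$, with
\[\rho_n(g)=(1+u)^{\psi_n(g)}\prod_{i<j}(1+y_i)^{e_i(g)},\qquad
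\rho_n(t_l)=\frac{(1+u)^{\psi_n(g_l)}-1}{(1+u)^{\psi_n(h_l)}-1}.\]
If $\pi=\sum_{i<j}a_ie_i+b\psi_n$ is admissible, then the restriction of $\pi_*$ to $R'$ is $\rho_n$ followed by the substitution
\begin{equation}\label{subst}
y_i\longmapsto(1+T)^{a_i}-1,\qquad u\longmapsto(1+T)^b-1.
\end{equation}
Taking $\pi=\pi_n$, we see that the series $\rho_n(f_m')$ are not all zero, and that they all vanish at $(y_{0,n},\dots,y_{j-1,n},u_n)$.

\medskip
\noindent\emph{Step 3: a common factor.}
Choose $O$ with $2\ord(\varpi)<\lim\ord(u_n)$, and substitute $u=\varpi z$. By Lemma \ref{powers}, the $\rho_n(f_m')$ become analytic sequences in $A=O\ps{y,z}$. They vanish at the point
\[\xi_n=(y_{0,n},\dots,y_{j-1,n},u_n/\varpi),\]
whose last coordinate has valuation at least $\ord(\varpi)$ for almost all $n$. We apply Proposition \ref{dichotomy} to these sequences.

Suppose that alternative $(b)$ holds. Let $\tilde\varphi\in O\ps{y}$ be a lift of $\varphi$ with the same monomials. Evaluation at $\xi_n$ gives
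\[\ord\tilde\varphi(y_{0,n},\dots,y_{j-1,n})\geq\ord(\varpi).\]
By (\ref{scales}) and Lemma \ref{monomial}, the left side equals $\sum_i\alpha_i\ord(y_{i,n})$ for a fixed $\alpha$ and almost all $n$. It therefore tends to zero, which is absurd.

So alternative $(a)$ holds. Fix one $n$ for which the prime $\mathfrak q$ exists and the preceding assertions are valid. Put $\psi=\psi_n$ and $\rho=\rho_n$. The inverse image of $\mathfrak q$ in $\Zp\ps{y,u}$ is a prime contained in $(p,u)$. It contains the $\rho(f_m')$, so it is nonzero, and it does not contain $p$. It thus has height one and is generated by a prime element $q$. This element divides every $\rho(f_m')$, and its reduction modulo $p$ satisfies
\[\bar q\equiv u^Dq_D(y)\pmod{u^{D+1}},\qquad D\geq1,\quad q_D\neq0.\]

\medskip
\noindent\emph{Step 4: conclusion.}
Apply Lemma \ref{monomial} to the monomials of $q_D$, with weights $p^{\ord(a_{i,n'})}$. For almost all $n'$, the substitution $y_i\mapsto(1+T)^{a_{i,n'}}-1$ takes $q_D$ to a nonzero series $\eta\in\Fp\ps{T}$. Fix such an $n'$ for which (\ref{head adm}) also holds, and put $\theta=\theta_{n'}$.

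By (\ref{tail adm}) and (\ref{head adm}), the element $\pi=\theta+p^k\psi$ is admissible for all large $k$. The corresponding substitution (\ref{subst}) takes $q$ to a series with reduction
\[T^{Dp^k}\big(\eta(T)+O(T^{p^k})\big).\]
For large $k$, this series has at least $p^k$ zeros in the open unit disc. By (\ref{clear}), it divides $\pi_*(\Delta)^N\pi_*(f_m)$ for every $m$. The number of zeros of $\pi_*(\Delta)^N$ is
\[c=N\sum_{l\notin\mathcal I}p^{\ord\theta(h_l)}\]
for large $k$. Lemma \ref{zeros} now gives $\la(M_\pi)\geq p^k-c$.
\end{proof}

\section{Arithmetic preliminaries}\label{sec arith}

From now on, $\LL/F$ is a $\Zp^d$-extension of a number field, with Galois group $G$. Such an extension is unramified at every place not dividing $p$. For $\pi\in P(G)$, let $F_\pi$ be the fixed field of $\ker\pi$. Every $\Zp$-extension of $F$ inside $\LL$ has this form, and $\pi_*$ identifies its Iwasawa algebra with $\La_1$.

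\subsection{Unramified Iwasawa modules}

For an algebraic extension $K$ of $F$, let $X(K)$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $K$. By Iwasawa's theorem, $X(F_\pi)$ is a finitely generated torsion $\La_1$-module. Its $\la$-invariant is the number $\la(F_\pi/F)$ in the class number formula.

We first describe these modules in the language of Subsection \ref{general d}. Let $\Sigma$ be the set of primes of $F$ which ramify in $\LL$, and let $h_F$ be the class number of $F$.

\begin{proposition}\label{charts}
There are finitely many families of pairs in $G$, and for each family a finitely generated module $M$ over the associated ring $R$, with the following properties.
\begin{enumerate}
\item[$(a)$] If every prime in $\Sigma$ ramifies in $F_\pi$, then $\pi$ is admissible for one of the families.
\item[$(b)$] If $\pi$ is admissible for a family, then $M_\pi$ is torsion and $0\leq\la(M_\pi)-\la(F_\pi/F)<h_F$.
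\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the Galois group of the maximal pro-$p$ extension of $F$ which is unramified at all places not dividing $p$. It is finitely generated. Let $\mathfrak a$ be the augmentation ideal of $\Zp\ps{\mathcal G}$, and put
\[Y=\La\,\widehat\otimes_{\Zp\ps{\mathcal G}}\,\mathfrak a,\qquad\delta(g)=1\otimes(g-1).\]
Then $Y$ is finitely generated over $\La$, and $\delta(gg')=\delta(g)+g\delta(g')$. Regard $\pi\in P(G)$ as a homomorphism on $\mathcal G$, with kernel $\mathcal N$. Taking $\mathcal N$-homology of the augmentation sequence gives an exact sequence
\[0\lra\mathcal N^{\mathrm{ab}}\stackrel{\delta}{\lra}Y_\pi\stackrel{\partial}{\lra}T\La_1\lra0,\qquad\partial\delta(g)=(1+T)^{\pi(g)}-1.\]
For each $v\mid p$, fix an inertia group $I_v\subseteq\mathcal G$. Let $W_v$ be the $\La_1$-submodule of $Y_\pi$ generated by $\delta(I_v\cap\mathcal N)$. The inertia groups in $\mathcal N$ are the $\mathcal G$-conjugates of the groups $I_v\cap\mathcal N$, so
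\[X(F_\pi)\cong\ker\partial\Big/\sum_{v\mid p}W_v.\]

As $\La$ is Noetherian, there is a finite set $S_v\subseteq I_v$ such that $\delta(S_v)$ and $\delta(I_v)$ generate the same $\La$-submodule of $Y$. If $v\notin\Sigma$, then $I_v\subseteq\mathcal N$, and $W_v$ is generated by $\delta(S_v)$.

Suppose that $v\in\Sigma$ ramifies in $F_\pi$. Applying $\partial$, we find $\tau_v\in S_v$ such that $\pi(\tau_v)$ generates $\pi(I_v)$. We claim that $W_v$ is generated by the elements
\begin{equation}\label{inertia gens}
\delta(\tau)-\frac{(1+T)^{\pi(\tau)}-1}{(1+T)^{\pi(\tau_v)}-1}\,\delta(\tau_v)\qquad(\tau\in S_v).
\end{equation}
Indeed, write $\tau=\tau'\tau_v^a$ with $\tau'\in I_v\cap\mathcal N$ and $a\in\Zp$. The element (\ref{inertia gens}) is then $\delta(\tau')$, which lies in $W_v$. Conversely, an element of $W_v$ is a combination of the elements (\ref{inertia gens}) and of $\delta(\tau_v)$. It is killed by $\partial$, whereas $\partial\delta(\tau_v)\neq0$. So the coefficient of $\delta(\tau_v)$ vanishes, and the claim follows.

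Now choose elements $\tau_v\in S_v$ for $v\in\Sigma$, and a prime $v_0\in\Sigma$. There are finitely many such choices. To each we attach the images in $G$ of the pairs $(\tau,\tau_v)$ and $(\tau_v,\tau_{v_0})$, where $v\in\Sigma$ and $\tau\in S_v$. Then $\pi$ is admissible exactly when $\pi(\tau_v)$ is a nonzero generator of $\pi(I_v)$ for each $v\in\Sigma$, and $\pi(I_{v_0})$ contains every $\pi(I_v)$. This gives $(a)$.

Let $t_{v,\tau}$ be the variable attached to $(\tau,\tau_v)$. Define $M$ to be the quotient of $Y\otimes_\La R$ by the elements
\[\delta(\tau_{v_0}),\qquad\delta(\tau)\quad(v\notin\Sigma,\ \tau\in S_v),\qquad\delta(\tau)-t_{v,\tau}\delta(\tau_v)\quad(v\in\Sigma,\ \tau\in S_v).\]
For admissible $\pi$, the description of the $W_v$ gives an exact sequence
\[0\lra X(F_\pi)\lra M_\pi\lra T\La_1\big/\big((1+T)^{\pi(\tau_{v_0})}-1\big)\lra0.\]
The last term has $\Zp$-rank $[\Zp:\pi(I_{v_0})]-1$. The index $[\Zp:\pi(I_{v_0})]$ is the degree of an unramified abelian extension of $F$, so it is at most $h_F$. This proves $(b)$.
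\end{proof}

In a $\Zp^2$-extension, ordinary descent is sufficient.

\begin{lemma}\label{descent two}
Let $L/F$ be a $\Zp^2$-extension. Consider the $F_\pi\subseteq L$ in which no prime ramified in $L/F$ splits completely; this excludes finitely many $\Zp$-extensions. For these $\pi$, the kernel and cokernel of $X(L)_\pi\to X(F_\pi)$ are finitely generated over $\Zp$, with ranks bounded independently of $\pi$.
\end{lemma}

\begin{proof}
Put $H=\Gal(L/F_\pi)\cong\Zp$. Let $\mathcal A$ be the abelianized Galois group over $F_\pi$ of the maximal unramified abelian pro-$p$ extension of $L$. Since $H\cong\Zp$, there is an exact sequence
\[0\lra X(L)_\pi\lra\mathcal A\lra H\lra0.\]
The group $X(F_\pi)$ is the quotient of $\mathcal A$ by the inertia groups of the primes of $F_\pi$ which ramify in $L$. Each of these groups embeds in $H$, so it suffices to bound their number.

If such a prime lies above $v$, then the decomposition group $D_v\subseteq\Gal(L/F)$ meets $H$ nontrivially. By hypothesis, $D_v$ is not contained in $H$. So $D_v$ is open, and its index bounds the number of primes of $F_\pi$ above $v$.
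\end{proof}

The module $X(L)$ is finitely generated and torsion over $\Zp\ps{\Gal(L/F)}$ (see \cite{Gr}). We write $l_0(L/F)=l_0(X(L))$.

\subsection{Even $K$-groups}

Let $p$ be odd and $i\geq2$. For $F\subseteq K\subseteq\LL$, set
\[H^2_{\Iw}(K,\Zp(i))=\varprojlim_{F'}H^2_{\text{\'et}}\big(\Op_{F'}[1/p],\Zp(i)\big).\]
Here $F'$ runs over the finite extensions of $F$ in $K$, and the limit is taken under corestriction. We use the following facts.

\begin{proposition}\label{K facts}
The $\La$-module $H^2_{\Iw}(\LL,\Zp(i))$ is finitely generated and torsion, and its $\Gal(\LL/K)$-coinvariants are $H^2_{\Iw}(K,\Zp(i))$. Let $\mu^{(i)}$ and $\la^{(i)}=\la^{(i)}(F_\pi/F)$ be the invariants of the torsion module $H^2_{\Iw}(F_\pi,\Zp(i))$. Then the layers $F_n$ of $F_\pi/F$ satisfy
\[\ord\big|K_{2i-2}(\Op_{F_n})\big|=\mu^{(i)}p^n+\la^{(i)}n+O(1).\]
\end{proposition}

\begin{proof}
See \cite[\S\S4.1 and 4.2]{Lim}.
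\end{proof}

\section{Main results}\label{sec main}

\subsection{Boundedness for class groups}

We can now extend Monsky's criterion to all $d$.

\begin{theorem}\label{main class}
Let $p$ be any prime, and let $\LL$ be a $\Zp^d$-extension of a number field $F$. The following statements are equivalent.
\begin{enumerate}
\item[$(a)$] The invariant $\la(F_\pi/F)$ is unbounded for $\pi\in P(G)$.
\item[$(b)$] There are $\theta\in P(G)$, $\psi\in G^*$ and a constant $c$ such that $\la(F_{\theta+p^k\psi}/F)\geq p^k-c$ for all large $k$.
\item[$(c)$] There is a $\Zp^2$-extension $L$ of $F$ inside $\LL$ with $l_0(L/F)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $(a)$. There is a set $\Sigma$ of primes above $p$ such that $\la$ is unbounded on the $F_\pi$ whose set of ramified primes is exactly $\Sigma$. To prove $(b)$, we may replace $\LL$ by the compositum of these extensions. By Proposition \ref{charts}, one of the finitely many modules $M$ constructed there has unbounded $\la(M_\pi)$. Proposition \ref{main alg} applies to this module, and Proposition \ref{charts}$(b)$ turns its conclusion into $(b)$.

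Assume $(b)$. Then $\theta$ and $\psi$ are linearly independent, since otherwise the field $F_{\theta+p^k\psi}$ would not vary with $k$. So the fixed field $L$ of $\ker\theta\cap\ker\psi$ is a $\Zp^2$-extension, and $\la$ is unbounded on its $\Zp$-subextensions. Lemma \ref{descent two} and Proposition \ref{rank two} give $l_0(L/F)>0$.

The same two results show that $(c)$ implies $(a)$.
\end{proof}

Taking for $\LL$ the compositum of all $\Zp$-extensions of $F$, we obtain the following.

\begin{corollary}\label{Greenberg}
The $\la$-invariant is bounded on the set of all $\Zp$-extensions of $F$ if and only if $l_0(L/F)=0$ for every $\Zp^2$-extension $L$ of $F$. In particular, it is bounded if $X(L)$ is pseudo-null for every such $L$.
\end{corollary}

\begin{remark}
For general modules, the characteristic ideal over the full group $G$ cannot replace the rank two quotients. Let $\sigma_0,\sigma_1,\sigma_2$ be a basis of $G\cong\Zp^3$, and take
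\[M=\La/(\sigma_1-1-p,\ \sigma_2-1).\]
This module is pseudo-null, and every $M_\pi$ is torsion. Yet $\la(M_\pi)=p^k$ when $\pi$ sends the basis to $(1,p^k,0)$.
\end{remark}

\subsection{Boundedness for even $K$-groups}

In this subsection, $p$ is odd and $i\geq2$.

\begin{theorem}\label{main K}
The invariant $\la^{(i)}(F_\pi/F)$ is bounded for $\pi\in P(G)$ if and only if $l_0\big(H^2_{\Iw}(L,\Zp(i))\big)=0$ for every $\Zp^2$-extension $L$ of $F$ inside $\LL$.
\end{theorem}

\begin{proof}
By Proposition \ref{K facts}, we may apply Proposition \ref{main alg} to $M=H^2_{\Iw}(\LL,\Zp(i))$ with the empty family of pairs. Hence $\la^{(i)}$ is unbounded in $\LL$ if and only if it is unbounded in some $\Zp^2$-subextension. Now use Proposition \ref{rank two}.
\end{proof}

Here the criterion does fail for some fields. As in Iwasawa's construction of positive $\mu$-invariants \cite{Iw73}, the examples come from completely split primes.

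\begin{theorem}\label{K unbounded}
Suppose that a prime $v\mid p$ of $F$ splits completely in a $\Zp$-extension $F_\theta$, and that $[F_v(\mu_p):F_v]$ divides $i-1$. Let $F_\kappa$ be the cyclotomic $\Zp$-extension. Then
\[\la^{(i)}(F_{\theta+p^k\kappa}/F)\geq p^k-1\qquad\text{for all }k\geq1.\]
\end{theorem}

\begin{proof}
Put $\pi=\theta+p^k\kappa$. On the decomposition group at $v$, we have $\pi=p^k\kappa$. So $F_\pi$ has a finite number $t\geq p^k$ of primes $w$ above $v$. The local extension at each of them is the cyclotomic $\Zp$-extension of $F_v$. By the hypothesis on $i$, its absolute Galois group acts trivially on $\Qp/\Zp(1-i)$. Local duality therefore gives
\[\varprojlim_nH^2(F_{n,w},\Zp(i))\cong H^0\big(F_{\pi,w},\Qp/\Zp(1-i)\big)^\vee\cong\Zp.\]
In each layer, the Poitou--Tate sequence \cite[(8.6.10)]{NSW} identifies the cokernel of
\[H^2_{\text{\'et}}(\Op_{F_n}[1/p],\Zp(i))\lra\bigoplus_{w\mid p}H^2(F_{n,w},\Zp(i))\]
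with the cyclic group $H^0(F_n,\Qp/\Zp(1-i))^\vee$. Pass to the limit and project to the primes above $v$. We obtain a map $H^2_{\Iw}(F_\pi,\Zp(i))\to\Zp^t$ with procyclic cokernel, and the inequality follows.
\end{proof}

\begin{corollary}\label{K example}
Let $p$ be an odd prime which splits in the real quadratic field $\Q(\sqrt D)$, and let $F=\Q(\mu_p,\sqrt D)$. For every $i\geq2$, the invariant $\la^{(i)}$ is unbounded on the $\Zp$-extensions of $F$.
\end{corollary}

\begin{proof}
The CM field $F$ has two primes $v_1,v_2$ above $p$, and complex conjugation fixes both. Let $U_1,U_2$ be their groups of principal units. Choose a nonzero homomorphism $U_1\times U_2\to\Zp$ which factors through the minus part of $U_1$. The minus part of the global units is finite. So, by class field theory, a scalar multiple of this homomorphism defines a $\Zp$-extension $F_\theta$, on whose Galois group complex conjugation acts by $-1$.

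The prime $v_2$ is unramified in $F_\theta$. Its Frobenius element is fixed by complex conjugation, and is therefore trivial. Theorem \ref{K unbounded} now applies with $v=v_2$.
\end{proof}

For instance, when $p=3$ one may take $F=\Q(\sqrt{-3},\sqrt7)$.

\section{A further remark}\label{sec remarks}

\subsection{Relation with Leopoldt's conjecture}

The lower bound in Theorem \ref{K unbounded} comes from local cohomology groups, and the argument does not carry over to class groups. The next proposition suggests that a general proof of boundedness for class groups will be difficult. Its proof adapts the genus theory argument of \cite{Iw73} to minus parts.

\begin{proposition}
Let $p$ be odd, and let $F$ be a totally real field for which Leopoldt's conjecture fails at $p$. Suppose that the cyclotomic $\Zp$-extension of $E=F(\mu_p)$ has $\mu=0$. Then there is a CM field $E'$, cyclic of degree $p$ over $E$, on whose $\Zp$-extensions $\la$ is unbounded.
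\end{proposition}

\begin{proof}
By hypothesis, $F$ has a totally real $\Zp^2$-extension containing its cyclotomic $\Zp$-extension. Let $L$ be its compositum with $E$. Choose a prime $\mathfrak l\nmid p$ of the maximal real subfield $E^+$ which splits in $E$. By the Grunwald--Wang theorem, $E^+$ has a cyclic extension of degree $p$ ramified at $\mathfrak l$. It is totally real, and we let $E'$ be its compositum with $E$. Then $E'\cap L=E$, so we may identify the groups
\[G=\Gal(LE'/E')=\Gal(L/E)=\Gal(L^+/E^+).\]

The vanishing of the cyclotomic $\mu$-invariant passes to cyclic extensions of degree $p$ \cite{Iw73}. By Lemma \ref{descent two}, it follows that $X(LE')/p$ is torsion over $\Fp\ps{G}$. Applying that lemma again, we see that $X(E'_\pi)$ is finitely generated over $\Zp$ for all but finitely many $E'_\pi\subseteq LE'$.

Choose a basis $\theta,\psi$ of $G^*$ such that $\theta$ kills the Frobenius element at $\mathfrak l$. Put $\pi=\theta+p^k\psi$, with $k$ so large that $X=X(E'_\pi)$ is finitely generated over $\Zp$. Let $E_n$ and $E_n'$ be the layers of $E_\pi$ and $E'_\pi$. They are CM fields. Let $A_n$ be the $p$-class group of $E_n'$.

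For $n\geq k$, at least $p^k$ pairs of complex conjugate primes ramify in $E_n'/E_n$. Consider the Galois-invariant ideals of $E_n'$ modulo the ideals of $E_n$. The minus part of this group has $p$-rank at least $p^k$. The subgroup represented by principal ideals is a quotient of
\[H^1\big(\Gal(E_n'/E_n),\Op_{E_n'}^\times\big)^-\cong H^1\big(\Gal(E_n'/E_n),\mu_{p^\infty}(E_n')\big),\]
which is cyclic. So $A_n^-$ has $p$-rank at least $p^k-1$. Since $X^-$ surjects onto $A_n^-$ for large $n$, it needs at least $p^k-1$ generators over $\Zp$.

Let $X_0$ be the finite torsion subgroup of $X^-$. For large $n$, it injects into $A_n^-$ and is fixed by $\Gal(E'_\pi/E_n')$. The norm element of $\Gal(E_m'/E_n')$ acts on it as $p^{m-n}$, so its image in $A_n^-$ capitulates in $E_m'$ for large $m$. The minus part of the capitulation kernel embeds in $H^1(\Gal(E_m'/E_n'),\mu_{p^\infty}(E_m'))$, which is cyclic. Thus $X_0$ is cyclic, and $\la(E'_\pi/E')\geq p^k-2$.
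\end{proof}

Together with Corollary \ref{Greenberg}, this has the following consequence for odd $p$. If Iwasawa's $\mu$-conjecture holds and $l_0$ vanishes for all $\Zp^2$-extensions of number fields, then Leopoldt's conjecture holds at $p$ for every totally real field.

\end{document}
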